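\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HSE}{\mathrm{HS}(\mathcal{E})}
\newcommand{\eps}{\epsilon}

\title{Unitary Light-Cone Evolution of a Scalar Field\\ without a Null Killing Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the light-cone evolution of a massive charged scalar field on backgrounds which depend on all the coordinates and approach pp waves at the two ends of the null generators.
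Then we give a necessary and sufficient condition for this evolution to be unitary on the light-cone Fock space, in any dimension $D$ and with no smallness assumption.
The background functions have weight $0$, $1$ or $2$ under the Penrose scaling, and those of weight at most $(D-2)/2$ must be constant along the generators.
Moreover the effective mass and the transverse gauge field must agree at the two ends.
It follows that for $D\le 5$ there are unitary theories without a null Killing vector, in which finitely many pairs are created on average.
For $D\ge4$ the generators must be shear-free, and for $D\ge 6$ a null Killing vector is necessary up to a conformal factor.
Finally we show that for localized backgrounds the pairs created on the light-cone are those of the covariant theory.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we ask on which time-dependent backgrounds a scalar field can be evolved in light-cone time within a single Fock space.
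Arduino and Pesando \cite{AP} characterize light-cone evolution by the requirement that the constant time hypersurfaces be null, and conclude that a null Killing vector is not needed.
They show this for the particle, while they quantize the field only on pp waves, where such a vector exists.
They also leave open how particle creation can coexist with the trivial light-cone vacuum.

The case with a null Killing vector is well understood.
There the longitudinal momentum is conserved and no particles are created \cite{Gibbons,Deser,GV}.
Levin and Peres \cite{LP} treat a general class of these metrics, using the same scalar density as \cite{AP}, and report consistency problems outside it.
Without symmetries, states have been constructed from data on a single null hypersurface \cite{GW,DMP}.
Recent work covers non-expanding hypersurfaces \cite{RV} and the light-cone vacuum on $dS_2$ \cite{Betzios}.
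For spacelike slices it is known that unitarity at finite times can fail, both in external gauge fields \cite{Ruijsenaars} and for curved slices \cite{TV}, and that for a time-dependent mass it depends on the dimension \cite{CMOV}.
We know of no corresponding criterion for null foliations.

We first show that the classical light-cone evolution exists on a class of backgrounds with no symmetry and that it is a bounded Bogoliubov transformation.
Then we determine exactly when it is unitarily implemented and when it preserves the vacuum.
This is Theorem~\ref{thm:main}.
For sufficiency we diagonalize the instantaneous Hamiltonian, an idea used at equal times in \cite{Lundberg}.
For necessity we use the Penrose scaling \cite{Penrose} and a large boost.
Finally we discuss the geometrical meaning of the criterion and apply it to particle creation and to the Vaidya-like metric of \cite{AP}.

\section{Light-Cone Evolution without a Null Killing Vector}

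\subsection{A General Metric}

Let $D=d+2\ge2$ and let the level sets $\Sigma_u$ of $u$ be null.
We choose $d$ coordinates $x^i$ which are constant along the generators, a parameter $v$ along them, and the gauge $A_v=0$.
Locally every null foliation then takes the form
\begin{equation}
\begin{split}
ds^2&=\Omega^2\left[-2\,du\,dv+h\,du^2+2l_i\,du\,dx^i+q_{ij}\,dx^idx^j\right],\\
A&=A_u\,du+A_i\,dx^i ,
\end{split}
\label{eq:metric}
\end{equation}
where all the functions depend on $(u,v,x)$ and the charge is absorbed in $A$.
The pp waves of \cite{AP} have $\Omega=1$ and no dependence on $v$.

We take $u$ in a compact interval $I$ and $(v,x)\in\Sigma=\R\times\R^d$.
The transverse space may also be a torus, see section~\ref{sec:torus}.
We call the background \emph{admissible} when
\begin{enumerate}[label=\arabic*)]
\item the functions $\Omega,h,l_i,q_{ij},A_u,A_i$ are real, smooth and bounded with all their derivatives, and $\Omega$ and $q_{ij}$ are uniformly positive;
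\item their $v$ derivatives are smooth maps from $I$ to the Schwartz space $\cS=\cS(\Sigma)$.
\end{enumerate}
Each function $c$ then has limits $c^\pm(u,x)$ for $v\to\pm\infty$, which need not coincide.

\subsection{Useful Expressions}

Let $\hat g$ be the metric in square brackets in \eqref{eq:metric}, and raise transverse indices with $q^{ij}$.
The non-vanishing components of its inverse are
\begin{equation}
\hat g^{uv}=-1,\qquad \hat g^{vv}=f=l^il_i-h,\qquad \hat g^{vi}=l^i,\qquad \hat g^{ij}=q^{ij}.
\end{equation}
We consider a minimally coupled complex scalar $\phi$ of mass $m>0$.
Following \cite{LP,AP} we use the density
\begin{equation}
\psi=\rho\,\phi,\qquad \rho=|\bar g|^{1/4},\qquad \bar g_{ij}=\Omega^2q_{ij}.
\end{equation}
Since $\sqrt{-g}\,g^{\mu\nu}=\rho^2\hat g^{\mu\nu}$, the Klein--Gordon equation becomes $\cD_\mu\hat g^{\mu\nu}\cD_\nu\psi=W\psi$.
Here $\cD_\mu=\partial_\mu-iA_\mu$ and the effective squared mass is
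\begin{equation}
W=m^2\Omega^2+\rho^{-1}\partial_\mu\left(\hat g^{\mu\nu}\partial_\nu\rho\right).
\label{eq:W}
\end{equation}
With $A^v=l^iA_i-A_u$ and $\{\,,\}$ the anticommutator, the equation reads
\begin{equation}
2\partial_u\partial_v\psi+L(u)\psi=0,\qquad L=L_0+L_1+L_2,
\label{eq:eom}
\end{equation}
where
\begin{equation}
\begin{split}
L_0&=-\partial_i\,q^{ij}\partial_j,\\
L_1&=-\partial_v\,l^i\partial_i-\partial_i\,l^i\partial_v+i\{A^i,\partial_i\},\\
L_2&=-\partial_v\,f\partial_v+i\{A^v,\partial_v\}+A_iA^i+W .
\end{split}
\label{eq:Ln}
\end{equation}
Every term of $L_n$ contains $2-n$ transverse derivatives.
Under the Penrose scaling $u\to\eps^2u$, $x\to\eps x$ it therefore acquires a factor $\eps^n$ relative to $\partial_u\partial_v$.
Accordingly we assign the \emph{weights}
\begin{equation}
n=0:\ q_{ij};\qquad n=1:\ l_i,\ A_i;\qquad n=2:\ h,\ A_u,\ W .
\label{eq:weights}
\end{equation}
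The coefficients of $L_0,\dots,L_n$ are independent of $v$ exactly when all the functions of weight at most $n$ are.

\subsection{Positivity of the Hamiltonian}

We write $\langle\,,\rangle$ and $\|\cdot\|$ for the product and the norm of $L^2(\Sigma,dv\,d^dx)$, and $C$ for constants which may change from line to line.
The classical Hamiltonian is given by the Hermitian form $Q_u(\zeta,\psi)=\langle\zeta,L(u)\psi\rangle$ on the Sobolev space $H^1(\Sigma)$.
Integrating by parts in $x$ we get
\begin{equation}
\begin{split}
Q_u(\psi,\psi)={}&\int\left[\rho^2q^{ij}\,\overline{\cD_i(\psi/\rho)}\,\cD_j(\psi/\rho)+m^2\Omega^2|\psi|^2\right]\\
&+\int f|\partial_v\psi|^2+\int W'|\psi|^2+\text{terms linear in }\partial_v\psi,\ \partial_v\bar\psi ,
\end{split}
\end{equation}
where $W'=W-m^2\Omega^2-\rho^{-1}\partial_i(q^{ij}\partial_j\rho)$.

Since $m>0$, the first line dominates a positive multiple of $\|\nabla_x\psi\|^2+\|\psi\|^2$.
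Every term of $W'$ contains a $v$ derivative, so $W'\in\cS$.
The inequality $\sup_v\int d^dx\,|\psi|^2\le\|\psi\|\,\|\partial_v\psi\|$ then shows that the last two contributions are bounded by $C\|\partial_v\psi\|(\|\nabla_x\psi\|+\|\psi\|)$.

The change of coordinates $v=v'+\Lambda u$ replaces $f$ by $f+2\Lambda$ and only translates the other coefficients.
It acts as a translation on each $\Sigma_u$, so it affects neither the vacua nor the conditions stated below.
Taking $\Lambda$ large we may therefore assume
\begin{equation}
C^{-1}\|\psi\|_{H^1}^2\le Q_u(\psi,\psi)\le C\|\psi\|_{H^1}^2,\qquad u\in I .
\label{eq:coercive}
\end{equation}

\section{Quantizing the Scalar Density}

\subsection{The Classical Evolution}

We set $\psi=(2\pi)^{-(d+1)/2}\int dk\,d^dp\;e^{-ikv+ipx}\,\tilde\psi(k,p)$, so that our $k$ is the $-k_v$ of \cite{AP}.
The Klein--Gordon product does not depend on the background:
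\begin{equation}
\sigma(\zeta,\psi)=2i\langle\zeta,\partial_v\psi\rangle=\int dk\,d^dp\;2k\,\overline{\tilde\zeta}\,\tilde\psi .
\end{equation}
Equation \eqref{eq:eom} says that, for every fixed $\zeta$,
\begin{equation}
i\partial_u\,\sigma(\zeta,\psi)=Q_u(\zeta,\psi).
\label{eq:weak}
\end{equation}
Equivalently $i\partial_u\psi=H_u\psi$ with $H_u=(2k)^{-1}L(u)$.

When $L$ depends on $v$ it mixes different values of $k$, and the pole at $k=0$ cannot be avoided by restricting the support of $\tilde\psi$.
We deal with it through the choice of function spaces.
With $w=1+k^2+p^2$, let $\cE\subset\cH\subset\cX$ be the $L^2$ spaces of functions $\tilde\psi(k,p)$ with the measures
\begin{equation}
\cE:\ w\,dk\,d^dp,\qquad \cH:\ 2|k|\,dk\,d^dp,\qquad \cX:\ \frac{4k^2}{w}\,dk\,d^dp .
\label{eq:spaces}
\end{equation}
Here $\cE=H^1(\Sigma)$ is the space of finite energy data and $\cH$ carries the one particle norm.
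The form $\sigma$ is bounded on $\cH\times\cH$ and on $\cE\times\cX$.

\begin{proposition}\label{prop:U}
On an admissible background \eqref{eq:eom} has a propagator $U(u,u_0)$, $u,u_0\in I$, which preserves $\sigma$ and is uniformly bounded on $\cE$, $\cH$ and $\cX$.
For data in $\cE$ the solution belongs to $C(I;\cE)\cap C^1(I;\cX)$, and it is the only one in $L^\infty(I;\cE)$.
\end{proposition}

\begin{proof}
We use Kato's theorem in the following form (\cite{Kato}; \cite[Ch.~5, Thm.~4.8]{Pazy}).
Let $H_u$ be operators on $\cX$ with common domain $\cE$, such that $H_u\psi$ is $C^1$ in $u$ for all $\psi\in\cE$.
Suppose that $H_u$ is self-adjoint for an equivalent product $(\,,)_u$ which is Lipschitz in $u$; this gives Kato's stability condition in both time directions.
Then there is a propagator, strongly continuous on both $\cX$ and $\cE$, and $U(u,u_0)\psi$ is $C^1$ in $\cX$ with respect to $u$ and $u_0$ when $\psi\in\cE$.

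By \eqref{eq:coercive} the map $L(u):H^1\to H^{-1}$ is an isomorphism, and multiplication by $2k$ is unitary from $\cX$ to $H^{-1}$.
Hence $H_u:\cE\to\cX$ is an isomorphism which is smooth in $u$.
Define $(\zeta,\psi)_u=Q_u(H_u^{-1}\zeta,H_u^{-1}\psi)$.
On $\cE$ we have $(H_u\zeta,\psi)_u=\sigma(\zeta,\psi)$, which is Hermitian.
So $H_u$ is symmetric and onto, hence self-adjoint, and the theorem applies.

For two solutions $\partial_u\sigma(\zeta,\psi)=iQ_u(\zeta,\psi)-iQ_u(\zeta,\psi)=0$.
The middle density in \eqref{eq:spaces} is the geometric mean of the other two, so an operator bounded on $\cE$ and $\cX$ is bounded on $\cH$ by interpolation \cite{SW}.
Finally, a solution in $L^\infty(I;\cE)$ is Lipschitz in $\cX$ by the equation.
Then $U(u_0,u)\psi(u)$ is Lipschitz in $\cX$ with vanishing derivative almost everywhere, which gives uniqueness.
\end{proof}

\subsection{The Light-Cone Vacua and the Criterion}

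On each $\Sigma_u$ we expand the Heisenberg field $\Psi(u)=U(u,u_0)\Psi(u_0)$ as
\begin{equation}
\tilde\Psi(u,k,p)=\frac{a_u(k,p)}{\sqrt{2k}},\qquad
\tilde\Psi(u,-k,-p)=\frac{b^\dagger_u(k,p)}{\sqrt{2k}},\qquad k>0 .
\end{equation}
Since $U$ preserves $\sigma$, the canonical commutation relations imposed at $u_0$ hold for all $u$.
The light-cone vacuum of $\Sigma_u$ is the state annihilated by $a_u$ and $b_u$.

Let $P_\pm$ be the projectors on $\pm k>0$.
The mean number of quanta found on $\Sigma_u$ in the vacuum of $\Sigma_{u_0}$ is
\begin{equation}
N(u,u_0)=\|P_+UP_-\|^2_{\HS}+\|P_-UP_+\|^2_{\HS}=\big\|[P_+,U(u,u_0)]\big\|^2_{\HS},
\end{equation}
where $\HS$ denotes the Hilbert--Schmidt norm on $\cH$.
By Shale's theorem \cite{Shale} the evolution is implemented by a unitary operator on Fock space if and only if $N<\infty$.
Equivalently, the operator
\begin{equation}
Y(u)=U(u_0,u)\,P_+\,U(u,u_0)-P_+=U(u_0,u)\,[P_+,U(u,u_0)]
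\label{eq:Y}
\end{equation}
must be Hilbert--Schmidt.

\begin{theorem}\label{thm:main}
Let the background be admissible and $m>0$. Consider the conditions
\begin{itemize}[leftmargin=4em]
\item[\rm(UV)] the functions in \eqref{eq:weights} of weight $n\le(D-2)/2$ do not depend on $v$;
\item[\rm(IR)] $W^+=W^-$ and $A_i^+=A_i^-$.
\end{itemize}
\begin{enumerate}[label=\rm(\alph*)]
\item If both hold for all $u\in I$, then $N$ is bounded on $I\times I$ and the evolution is unitary.
\item Otherwise there is an open interval $J\subset I$ such that, for every $u_0\in I$, we have $N(u,u_0)=\infty$ for all but countably many $u\in J$.
\item $N$ vanishes identically if and only if none of the functions in \eqref{eq:weights} depends on $v$.
\end{enumerate}
\end{theorem}

Explicitly, (UV) reads as follows.
\begin{center}
\begin{tabular}{c|l|l}
$D$ & must be independent of $v$ & may depend on $v$\\ \hline
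$2$ & none & $h,\ A_u,\ W$\\
$3$ & $q_{ij}$ & $l_i,\ A_i,\ h,\ A_u,\ W$\\
$4,\ 5$ & $q_{ij},\ l_i,\ A_i$ & $h,\ A_u,\ W$\\
$\ge6$ & $q_{ij},\ l_i,\ A_i,\ h,\ A_u,\ W$ & none
\end{tabular}
\end{center}
The ``if'' part of (c) is essentially the known result of \cite{Gibbons,LP,AP}.
We prove (c) next, (a) in section~\ref{sec:suff} and (b) in section~\ref{sec:nec}.

\subsection{Stability of the Vacuum}

Let $\cS_\pm$ be the Schwartz functions whose Fourier transform vanishes unless $\pm k$ lies in some compact subset of $(0,\infty)$.
They are dense in $P_\pm\cE$.
The indices $a,b$ run over the coordinates $z=(v,x)$.

\begin{lemma}\label{lem:rigid}
Let $M=-\partial_aB^{ab}\partial_b+i\{B^a,\partial_a\}+B$ have real, bounded, measurable coefficients, with $B^{ab}$ symmetric.
If $\langle\zeta,M\chi\rangle=0$ for all $\zeta\in\cS_-$ and $\chi\in\cS_+$, then the coefficients do not depend on $v$.
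\end{lemma}

\begin{proof}
Take $\xi=(-k,p)$ with $k>0$, and $\chi=e^{i\xi\cdot z}\vartheta(z/R)$, where $\vartheta(0)=1$ and $\tilde\vartheta$ is smooth with compact support.
Letting $R\to\infty$ we see that the distribution $Me^{i\xi\cdot z}$ contains only longitudinal momenta $K\ge0$.
Therefore
\begin{equation}
e^{-i\xi\cdot z}Me^{i\xi\cdot z}
=B^{ab}\xi_a\xi_b-\left(2B^b+i\partial_aB^{ab}\right)\xi_b+B+i\partial_aB^a
\end{equation}
has Fourier support in $K\ge-\kappa$ for all $p$ and all $0<k<\kappa$.
The same then holds for each coefficient of this polynomial in $\xi$.
Since $\kappa>0$ is arbitrary, we find successively that $B^{ab}$, $B^a$ and $B$ have Fourier support in $K\ge0$.
They are real, so the support lies in $K=0$.
After smearing in $x$ they are thus bounded polynomials in $v$, i.e.\ constants.
\end{proof}

If $L$ does not depend on $v$, then $P_+$ commutes with $H_u$ and, by uniqueness, with $U$.
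Conversely, if $N\equiv0$ then $\sigma(\zeta,U(u,u_0)\chi)=0$ for $\zeta\in\cS_-$ and $\chi\in\cS_+$.
Differentiating at $u=u_0$ gives $\langle\zeta,L(u_0)\chi\rangle=0$, and Lemma~\ref{lem:rigid} applies.
This proves (c).

\section{Unitary Evolution in the Presence of Pair Creation}
\label{sec:suff}

In this section we assume (UV) and (IR).
We work in $\cE$ and return to $\cH$ at the end.
The norm $\HSE$ of a sesquilinear form is the Hilbert--Schmidt norm of the operator which represents it on $\cE$.

\subsection{The Pair Creation Vertex}

\begin{lemma}\label{lem:vertex}
The forms $Q_u(P_\mp\,\cdot\,,P_\pm\,\cdot\,)$ and their $u$ derivatives are bounded in $\HSE$, uniformly on $I$.
\end{lemma}

\begin{proof}
By hermiticity it is enough to consider the kernel between the momenta $(-k,p)$ and $(k',p')$ with $k,k'>0$.
Put $K=k+k'$.
Terms which do not depend on $v$ do not contribute, so by (UV) only the $L_n$ with $2n>d$ appear.

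A term of $L_n$ with coefficient $c$ gives $\tilde c(-K,p-p')$, times $2-n$ transverse momenta, times a factor $k$ or $k'$ for each $\partial_v$.
For $K\neq0$ we have $|\tilde c|=|\widetilde{\partial_vc}|/K$, with $\partial_vc\in\cS$.
If the term contains $\partial_v$, the pole is cancelled because $k,k'\le K$.
Otherwise $c$ is $A^i$ or $A_iA^i+W$, and $c^+=c^-$ by (IR) and $\partial_vq_{ij}=0$.
Then $\widetilde{\partial_vc}$ vanishes at $K=0$ and again there is no pole.

To obtain the kernel on $\cE$ we divide by $\sqrt{ww'}\ge\langle p\rangle\langle p'\rangle$, where $\langle p\rangle^2=1+p^2$.
The ratio $\langle p\rangle/\langle p'\rangle$ and its inverse are at most $1+|p-p'|$.
So for every $s$ the kernel is bounded by
\begin{equation}
C_s\,(1+k+k'+|p-p'|)^{-s}\,\langle p\rangle^{-n},
\end{equation}
which is square integrable for large $s$ because $2n>d$.
The same argument applies to $\partial_uc$.
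\end{proof}

\subsection{The Instantaneous Ground State}

Let $Q$ be any form satisfying \eqref{eq:coercive}, and define $T$ by $\sigma(\zeta,\psi)=Q(\zeta,T\psi)$.
The operator $T$ is bounded, injective and self-adjoint on $(\cE,Q)$.
Its spectral projectors $\Pi_\pm$ on $\pm T>0$ sum to the identity and are symmetric for both $Q$ and $\sigma$.
For $Q=Q_u$ we have $T=H_u^{-1}$, so $\Pi_\pm(u)$ select the instantaneous positive and negative frequencies.

The next estimate is of Davis--Kahan type \cite{DK}.
Its consequence \eqref{eq:PiP} is close to the static diagonalization theorem of \cite{NNS}, but we also need to control the time dependence.

\begin{lemma}\label{lem:compare}
For two such forms $Q$ and $Q'$,
\begin{equation}
\|\Pi'_+-\Pi_+\|_{\HSE}\le C\sum_\pm\big\|(Q'-Q)(\Pi_\mp\,\cdot\,,\Pi'_\pm\,\cdot\,)\big\|_{\HSE},
\end{equation}
where $C$ depends only on the constant in \eqref{eq:coercive}.
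\end{lemma}

\begin{proof}
We have $\Pi'_+-\Pi_+=\Pi_-\Pi'_+-\Pi_+\Pi'_-$.
The two terms are treated alike and we consider the first.
Define bounded operators $X,V$ from $(\Pi'_+\cE,Q')$ to $(\Pi_-\cE,Q)$ by
\begin{equation}
X\psi=\Pi_-\psi,\qquad Q(\zeta,V\psi)=(Q'-Q)(\zeta,\psi).
\end{equation}
We may assume that $V$ is Hilbert--Schmidt.
From $Q(T\zeta,\psi)=\sigma(\zeta,\psi)=Q'(\zeta,T'\psi)$ we get $TX=(X+V)T'$, i.e.
\begin{equation}
SX+XT'=-VT' .
\label{eq:sylvester}
\end{equation}
Here $S=-T$ and $T'$ are positive and injective on the respective subspaces.

Left multiplication by $S$ and right multiplication by $T'$ are commuting, positive, injective operators $\lambda$ and $\lambda'$ on the Hilbert space of Hilbert--Schmidt operators.
Hence $X_0=-\frac{\lambda'}{\lambda+\lambda'}V$ solves \eqref{eq:sylvester}, and its Hilbert--Schmidt norm does not exceed that of $V$.

The bounded operator $Z=X-X_0$ satisfies $SZ=-ZT'$, and therefore $S^2Z=ZT'^2$.
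Approximating the square root by polynomials gives $SZ=ZT'$.
Thus $SZ=0$, so $Z=0$ and $X=X_0$.
\end{proof}

We use the lemma twice.
First take $Q'=Q_u$ and $Q=\sum_\pm Q_u(P_\pm\cdot,P_\pm\cdot)$.
The latter satisfies \eqref{eq:coercive}.
Its projectors are $P_\pm$, because the spaces $P_\pm\cE$ are orthogonal for both $Q$ and $\sigma$, and $\pm\sigma$ is positive on them.
Lemma~\ref{lem:vertex} then gives
\begin{equation}
\|\Pi_+(u)-P_+\|_{\HSE}\le C .
\label{eq:PiP}
\end{equation}
Next take $Q=Q_u$ and $Q'=Q_{u'}$.
The form $Q_{u'}-Q_u$ has operator norm $O(|u-u'|)$.
By \eqref{eq:PiP} we can therefore replace $\Pi_\mp$ and $\Pi'_\pm$ by $P_\mp$ and $P_\pm$ with an error $O(|u-u'|)$ in $\HSE$.
Using Lemma~\ref{lem:vertex} again,
\begin{equation}
\|\Pi_+(u')-\Pi_+(u)\|_{\HSE}\le C|u-u'| .
\label{eq:Lip}
\end{equation}

\subsection{The Number of Created Quanta}

A Lipschitz function with values in a Hilbert space is differentiable almost everywhere.
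So by \eqref{eq:Lip} the derivative $\dot\Pi_+$ exists for almost all $u$ and is bounded in $\HSE$.

For two solutions with data in $\cE$, the function $\sigma(\zeta,\Pi_+\psi)$ is Lipschitz in $u$ by Proposition~\ref{prop:U} and the $\sigma$-symmetry of $\Pi_+$.
Its derivative is
\begin{equation}
iQ_u(\zeta,\Pi_+\psi)+\sigma(\zeta,\dot\Pi_+\psi)-iQ_u(\Pi_+\zeta,\psi)=\sigma(\zeta,\dot\Pi_+\psi).
\end{equation}
It follows that
\begin{equation}
U(u_0,u)\Pi_+(u)U(u,u_0)-\Pi_+(u_0)=\int_{u_0}^u ds\;U(u_0,s)\,\dot\Pi_+(s)\,U(s,u_0).
\end{equation}
Together with \eqref{eq:PiP} this shows that $\|Y(u)\|_{\HSE}\le C$, uniformly in $u$ and $u_0$.

It remains to pass from $\cE$ to $\cH$.
In terms of $\sqrt{2|k|}\,\tilde\psi$, the space $\cH$ is the ordinary $L^2$ and $\cE$ is $L^2$ with density $\omega=w/2|k|$.
The operator $Y$ is $\sigma$-symmetric, so its kernel satisfies $|Y(\xi,\xi')|=|Y(\xi',\xi)|$.
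Hence
\begin{equation}
\|Y\|^2_{\HS}=\iint|Y|^2\le\iint|Y|^2\,\frac12\left(\frac{\omega(\xi)}{\omega(\xi')}+\frac{\omega(\xi')}{\omega(\xi)}\right)=\|Y\|^2_{\HSE}.
\end{equation}
This proves (a).

\section{The Obstructions to Unitarity}
\label{sec:nec}

A divergence of the vertex in Lemma~\ref{lem:vertex} would not by itself prove that the exact $N$ is infinite.
We therefore study the exact evolution over short times.

\subsection{Regular Times}

We call $u_*\in I$ \emph{regular} if there is a sequence $t\to0$, $t\ne0$, along which $N(u_*+t,u_*)\to0$.

\begin{lemma}\label{lem:regular}
For fixed $u_0$, all but countably many of the times $u$ with $N(u,u_0)<\infty$ are regular.
\end{lemma}

\begin{proof}
The pairs $(u,Y(u))$ with $N(u,u_0)<\infty$ form a subset of the separable metric space $\R\times\HS$.
This subset has at most countably many isolated points.
At any other point $u_*$ there is a sequence $u\to u_*$, $u\ne u_*$, with $\|Y(u)-Y(u_*)\|_{\HS}\to0$.
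The claim follows from
\begin{equation*}
[P_+,U(u,u_*)]=U(u,u_0)\,\big(Y(u)-Y(u_*)\big)\,U(u_0,u_*). \qedhere
\end{equation*}
\end{proof}

In the next two subsections $u_*$ is regular.
Passing to a subsequence we may assume that $t$ has a fixed sign.
We take it positive, the other case being identical.

\subsection{The Penrose Scaling}

\begin{lemma}\label{lem:UV}
Let $d\ge1$ and $n\in\{0,1,2\}$ with $2n\le d$.
Suppose that the functions of weight less than $n$ are independent of $v$ for all $u\in I$.
Then at a regular time $u_*$ the functions of weight $n$ are independent of $v$.
\end{lemma}

\begin{proof}
Fix $x_*\in\R^d$, and let $L_n^*$ be $L_n$ with its coefficients frozen at $(u_*,v,x_*)$.
By Lemma~\ref{lem:rigid} it is enough to show that $\langle L_n^*\zeta,\chi\rangle=0$ for $\zeta\in\cS_-$ and $\chi\in\cS_+$.
By density we may assume that $\chi$ is supported in $|x|\le R$ and that $\|\chi\|_\cH=1$.

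Fix $0<\tau_0\le1$ and write the sequence as $t=\eps^2\tau_0$, with $\eps\le1$.
Put $\delta=N(u_*+t,u_*)^{1/2}$, so that $\delta\to0$.
The constants below depend on neither $\eps$ nor $\tau_0$.

\emph{Step 1: a packet which creates few pairs.}
The map
\begin{equation}
(\Delta_y\chi)(v,x)=\eps^{-d/2}\chi\big(v,(x-y)/\eps\big)
\end{equation}
is unitary on $L^2$ and on $\cH$, and commutes with $P_\pm$.
Let $r=\max(\eps,\delta^{1/d})$, which tends to zero.
The cube $|y-x_*|_\infty\le3Rr$ contains at least $(r/\eps)^d$ points of the lattice $x_*+3R\eps\,\mathbb Z^d$.
The corresponding packets $\Delta_y\chi$ have disjoint transverse supports, so they are orthonormal in $P_+\cH$.
The sum of $\|P_-U(u_*+t,u_*)\Delta_y\chi\|^2_\cH$ over them is at most $\delta^2$.
Hence one point $y=y_\eps$ satisfies
\begin{equation}
\|P_-U(u_*+t,u_*)\Delta_y\chi\|_\cH\le\delta\,(\eps/r)^{d/2}\le\delta^{1/2}\eps^{d/2}=o(\eps^n),
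\label{eq:few}
\end{equation}
and $y_\eps\to x_*$.
This is where the condition $2n\le d$ is used.

\emph{Step 2: the rescaled solution.}
For $0\le\tau\le\tau_0$ let
\begin{equation}
\psi_\eps(\tau)=\Delta_y^{-1}\,U(u_*+\eps^2\tau,u_*)\,\Delta_y\chi .
\end{equation}
It solves $(2\partial_\tau\partial_v+L^\eps)\psi_\eps=0$ with $L^\eps=\sum_s\eps^sL_s^\eps$.
Here $L^\eps_s$ is the operator \eqref{eq:Ln} with coefficients evaluated at $(u_*+\eps^2\tau,v,y_\eps+\eps x)$.
Proposition~\ref{prop:U} gives $\|\psi_\eps\|_\cH\le C$ and $\|\nabla_x\psi_\eps\|\le C\eps\|\Delta_y\chi\|_\cE\le C$.
Therefore
\begin{equation}
|\langle F,\psi_\eps(\tau)\rangle|\le C\|F\|_*,\qquad
\|F\|_*^2=\int dk\,d^dp\,\frac{|\tilde F|^2}{|k|+p^2}.
\label{eq:dual}
\end{equation}
For $d\ge1$ the function $(|k|+p^2)^{-1}$ is locally integrable, so $\|\cdot\|_*$ is a continuous norm on $\cS$.

Moreover, for each $F\in\cS$ there is an increasing function $\eta_F$, independent of $\eps$ and $\tau_0$, such that
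\begin{equation}
|\langle F,\psi_\eps(\tau)-\chi\rangle|\le\eta_F(\tau),\qquad \lim_{\tau\to0}\eta_F(\tau)=0 .
\label{eq:equi}
\end{equation}
Indeed, if $F=\partial_vG$ with $G\in\cS$, then $\partial_\tau\langle F,\psi_\eps\rangle=\frac12\langle L^\eps G,\psi_\eps\rangle$, which is bounded by \eqref{eq:dual}.
A general $F$ is approximated in $\|\cdot\|_*$ by such functions, by smoothly cutting off a neighbourhood of $k=0$.

\emph{Step 3: a test function which absorbs the lower weights.}
We construct $\zeta_\eps(\tau)\in\cS_-$ such that, in every Schwartz seminorm,
\begin{equation}
\zeta_\eps(\tau)=\zeta+O(\tau),\qquad
\Big(2\partial_\tau\partial_v+\sum_{s<n}\eps^sL^\eps_s\Big)\zeta_\eps=O(\eps^{n+1}).
\label{eq:test}
\end{equation}
For $n=0$ take $\zeta_\eps=\zeta$.
For $n\ge1$ write $\sum_{s<n}\eps^sL_s^\eps=M_0+\eps M_1(\tau)$ with $M_0=-q^{ij}(u_*,y_\eps)\partial_i\partial_j$.
By hypothesis the coefficients of $M_1$ do not depend on $v$.
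They and their $x$ derivatives are bounded by $C(1+|x|)$.

Consider the Schwartz functions whose support in $k$ lies in a fixed compact subset of $(-\infty,0)$ containing that of $\zeta$.
This space is preserved by $\partial_v^{-1}$, by $M_1$, and by the flow $\exp(-i\tau q^{ij}p_ip_j/2k)$ of $2\partial_\tau\partial_v+M_0$.
All three are continuous on it, uniformly in $\eps$ and $\tau\le1$.
Duhamel's formula therefore solves in this space
\begin{equation}
(2\partial_\tau\partial_v+M_0)\zeta^{(0)}=0,\qquad (2\partial_\tau\partial_v+M_0)\zeta^{(s)}=-M_1\zeta^{(s-1)},
\end{equation}
with $\zeta^{(0)}(0)=\zeta$ and $\zeta^{(s)}(0)=0$ for $s\ge1$.
The sum $\zeta_\eps=\sum_{s\le n}\eps^s\zeta^{(s)}$ satisfies \eqref{eq:test}, the error being $\eps^{n+1}M_1\zeta^{(n)}$.

\emph{Step 4: the limit.}
From \eqref{eq:weak}, \eqref{eq:dual} and \eqref{eq:test} we get
\begin{equation}
i\partial_\tau\sigma(\zeta_\eps,\psi_\eps)
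=\big\langle(2\partial_\tau\partial_v+L^\eps)\zeta_\eps,\psi_\eps\big\rangle
=\eps^n\langle L_n^\eps\zeta_\eps,\psi_\eps\rangle+O(\eps^{n+1}).
\end{equation}
The product $\sigma(\zeta_\eps,\psi_\eps)$ only involves $P_-\psi_\eps$.
It vanishes at $\tau=0$, and it is $o(\eps^n)$ at $\tau=\tau_0$ by \eqref{eq:few}.
Hence
\begin{equation}
\int_0^{\tau_0}d\tau\,\langle L_n^\eps\zeta_\eps,\psi_\eps\rangle\longrightarrow0 .
\end{equation}
Put $F=L_n^*\zeta$.
Then $L_n^\eps\zeta_\eps=F+O(\tau)+o(1)$ in $\cS$, so \eqref{eq:dual} and \eqref{eq:equi} give
\begin{equation}
|\langle F,\chi\rangle|\le C\tau_0+\eta_F(\tau_0).
\end{equation}
Since $\tau_0$ is arbitrary, $\langle F,\chi\rangle=0$.
\end{proof}

\subsection{The Large Boost}

\begin{lemma}\label{lem:IR}
Condition {\rm(IR)} holds at every regular time.
\end{lemma}

\begin{proof}
We now write $t=\eps\tau_0$ and use $(\Delta\chi)(v,x)=\chi(\eps v,x)$.
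This map is unitary on $\cH$, preserves $\sigma$ and commutes with $P_\pm$.
For $\chi\in\cS_+$ the function $\psi_\eps(\tau)=\Delta^{-1}U(u_*+\eps\tau,u_*)\Delta\chi$ solves
\begin{equation}
(2\partial_\tau\partial_v+L^\eps)\psi_\eps=0,\qquad L^\eps=\Delta^{-1}L(u_*+\eps\tau)\Delta ,
\end{equation}
and $\|\psi_\eps\|\le C\eps^{1/2}\|\Delta\chi\|_\cE\le C$.

Let $G\in\cS$.
In $L^\eps G$ the coefficients are evaluated at $v/\eps$.
A $v$ derivative acting on $G$ gives a factor $\eps$.
One acting on a coefficient $c$ gives $(\partial_vc)(u_*+\eps\tau,v/\eps,x)$, which is bounded and tends to zero for $v\ne0$.
So $L^\eps G$ is uniformly bounded in $L^2$, and by dominated convergence $L^\eps G\to L^\infty G$ in $L^2$, uniformly in $\tau$.
Here
\begin{equation}
L^\infty=-\partial_iq^{ij}\partial_j+i\{A^i,\partial_i\}+A_iA^i+W ,
\end{equation}
with each coefficient $c$ replaced by the step function equal to $c^\pm(u_*,x)$ for $\pm v>0$.

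Thus \eqref{eq:dual} holds with the $L^2$ norm in place of $\|\cdot\|_*$, and \eqref{eq:equi} follows as before for every $F\in L^2$.
For $\zeta\in\cS_-$ regularity gives
\begin{equation}
\int_0^{\tau_0}d\tau\,\langle L^\eps\zeta,\psi_\eps\rangle=i\sigma(\zeta,\psi_\eps(\tau_0))\longrightarrow0 .
\end{equation}
As in Step 4 we conclude that $\langle L^\infty\zeta,\chi\rangle=0$.
By Lemma~\ref{lem:rigid} the step functions have no jump, which implies (IR).
\end{proof}

We can now prove (b).
If (UV) fails, let $n\le d/2$ be the lowest weight at which a dependence on $v$ occurs in $I$.
By continuity it occurs at every time of some open interval $J$, and by Lemma~\ref{lem:UV} no time in $J$ is regular.
If (IR) fails, it fails on an open interval $J$, and Lemma~\ref{lem:IR} gives the same conclusion.
In both cases Lemma~\ref{lem:regular} shows that $N(u,u_0)$ is finite for at most countably many $u\in J$.
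This completes the proof of Theorem~\ref{thm:main}.

\subsection{Compact Transverse Space}
\label{sec:torus}

The theorem also holds when $x$ lives on a torus.
Integrals over $p$ become sums.
Lemma~\ref{lem:rigid} still holds because a polynomial in $p$ is determined by its values on a lattice.

The only other change is in Lemma~\ref{lem:UV}.
Before rescaling we multiply the solution by a fixed cutoff $\vartheta(x)$, equal to one near $x_*$, and regard it as a function on $\R\times\R^d$.
The cutoff commutes with $P_\pm$ and is bounded on $\cE$ and $\cH$.
The commutator $[L,\vartheta]$ adds to the rescaled equation a source which is bounded in $L^2$ and supported in $|x|\ge C^{-1}/\eps$.
Its product with our Schwartz test functions is smaller than any power of $\eps$, so the proof goes through.

\section{On the Meaning of the Conditions}

\subsection{Shear and the Choice of the Longitudinal Coordinate}

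The shear of the generators is the trace-free part of $\frac12\partial_v\bar g_{ij}$.
The vector $\nabla u=-\Omega^{-2}\partial_v$ is affinely parametrized, so an affine parameter $\lambda$ obeys $d\lambda=\Omega^2dv$.
Hence $\partial_vq_{ij}=0$ says two things: the generators are shear-free, and along each of them
\begin{equation}
dv\propto|\bar g|^{-1/d}\,d\lambda .
\label{eq:param}
\end{equation}
For $D\ge4$ shear is therefore an obstruction which no admissible choice of $v$ removes.
For $D\ge3$ passing to the scalar density is not enough: the coordinate $v$ must also satisfy \eqref{eq:param}, so it is affine only when the expansion vanishes.

In $D=4,5$ the metrics allowed by (UV) are
\begin{equation}
ds^2=\Omega^2(u,v,x)\left[ds^2_{\rm pp}+h_1(u,v,x)\,du^2\right],
\label{eq:4D}
\end{equation}
where $ds^2_{\rm pp}$ is a pp wave of the form considered in \cite{AP}.
The two additional functions are arbitrary within the admissible class.
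With $\partial_vA_i=0$, condition (IR) is automatic when $\Omega^+=\Omega^-$.
In flat space with $D=4,5$ and standard coordinates the whole criterion reduces to $F_{vi}=0$.
This is a light-cone counterpart of Ruijsenaars' criterion for the Dirac field \cite{Ruijsenaars}.

\subsection{When a Null Killing Vector Is Needed}
\label{sec:killing}

For $D\ge6$ the condition (UV) coincides with the one in (c).
The evolution is then unitary only when no particle is created, and $\partial_v$ must be a null Killing vector of $\hat g$ which preserves $A$ and $W$.

The conformal factor cannot hide a localized perturbation.
Let $D\ge3$, let $\hat g$ and $W$ be independent of $v$, and let $\Omega-1$ have compact support in the interior of $I\times\Sigma$.
With $\Theta=\Omega^{d/2}$, equation \eqref{eq:W} gives
\begin{equation}
0=W-W^+=\Theta^{-1}\Box_{\hat g}\Theta+m^2\left(\Theta^{4/d}-1\right).
\end{equation}
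So $\Theta-1$ is a compactly supported solution of a linear wave equation with a smooth potential.
The level sets of $v+\Lambda u$ are spacelike for large $\Lambda$, and uniqueness for the Cauchy problem gives $\Omega=1$.
Thus $\partial_v$ is a Killing vector of the physical metric.

\subsection{Particle Creation and the Trivial Vacuum}

Take $D=3,4$ or $5$, $A=0$ and $g=\Omega^2\eta$, with $\eta$ the flat metric.
Let $\Omega-1$ be compactly supported in the interior of $I\times\Sigma$ and not identically zero.
A Killing vector of $g$ is a conformal Killing vector of $\eta$ which is Killing on an open set.
It is therefore a Poincar\'e generator, and it preserves $\Omega$.
An everywhere null Poincar\'e generator is a translation, and no translation preserves $\Omega$.
So $g$ has no null Killing vector.

Conditions (UV) and (IR) hold, while $W$ depends on $v$ by section~\ref{sec:killing}.
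By (a) and (c) the evolution is unitary and pairs are created.

This answers, for these backgrounds, the question raised in \cite{AP}.
The vacuum is the trivial Fock vacuum on every $\Sigma_u$, but it is a different state for different $u$.
As one expects from perturbation theory, the background supplies the momentum $k+k'>0$ of each pair.
The exact Bogoliubov kernel is square integrable, so no contribution is concentrated at $k=0$.
This differs from the Schwinger effect in a field which is constant along the generators, where the zero modes are essential \cite{Ilderton}.

\subsection{Comparing with the Covariant Theory}

Let $I=[u_-,u_+]$ and, in any dimension, suppose that $g=\eta$ and $A=0$ outside a compact subset of the interior of $I\times\Sigma$.
We show that $U(u_+,u_-)$ is the usual scattering operator.

Extend the background trivially to $\R^D$.
For large $\Lambda$ the level sets of $v+\Lambda u$ are uniformly spacelike.
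Since the coefficients are bounded, they are Cauchy surfaces for both $g$ and $\eta$.
Let $\psi$ be a smooth solution with compactly supported Cauchy data.
Then $(\Box_\eta-m^2)\psi$ is supported in the perturbed region.
Subtracting from $\psi$ the flat retarded or advanced field of this source gives free solutions $\psi_{\rm in}$ and $\psi_{\rm out}$.
They have compactly supported Cauchy data, and agree with $\psi$ on $\Sigma_{u_-}$ and $\Sigma_{u_+}$ respectively.

For free solutions, restriction to a null plane identifies the covariant one particle norm with that of $\cH$, and positive frequency with $k>0$ \cite{LKS}.
This is seen by writing the measure on the mass shell as $dk\,d^dp/2|k|$.
The same formula shows that the norm in $\cE$ is independent of $u$ and equivalent to the energy norm.

Now $\psi$ equals $\psi_{\rm in}$ or $\psi_{\rm out}$ for large $|v+\Lambda u|$, and it has compact support in between.
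Therefore $\psi\in L^\infty(I;\cE)$, and Proposition~\ref{prop:U} gives
\begin{equation}
\psi_{\rm out}\big|_{\Sigma_{u_+}}=U(u_+,u_-)\,\psi_{\rm in}\big|_{\Sigma_{u_-}} .
\end{equation}
These data are dense in $\cH$, so $N(u_+,u_-)$ is the mean number of quanta created in the covariant theory.
Part (b) does not conflict with the existence of the $S$-matrix \cite{Wald}, because the slices $\Sigma_u$ with $u\in J$ cross the perturbation.

\subsection{The Vaidya-like Metric}

The example without a null Killing vector proposed in \cite{AP} is
\begin{equation}
ds^2=2\,dr\,du-F(u,r)\,du^2+R^2(u,r)\,d\theta^2 .
\end{equation}
We take $r\in\R$, $\theta$ periodic and $R>0$.
We assume that $R-1$ and $\partial_rF$ are Schwartz in $r$, smoothly in $u$.

The particle Hamiltonian of \cite{AP} suggests splitting the modes according to the sign of $p_r$, i.e.\ taking $v=-r$.
Then $q=R^2$, and by (b) the evolution is not unitary unless $R\equiv1$.

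Equation \eqref{eq:param} prescribes instead $v=-\int_0^rdr'/R^2(u,r')$.
With $\gamma=\partial_uv|_r$ the metric becomes
\begin{equation}
ds^2=R^2\left[-2\,du\,dv+\left(2\gamma-F/R^2\right)du^2+d\theta^2\right].
\end{equation}
This form is admissible, with $q=1$ and $W^\pm=m^2$.
By (a) the evolution is now unitary for all such $F$ and $R$.

\section{Conclusion}

We have quantized a scalar field on the light-cone without assuming any symmetry, and we have classified the admissible backgrounds on which its evolution is unitary.
The statement of \cite{AP} that a null Killing vector is not needed holds for the field algebra in every dimension.
In Fock space it holds for $D\le5$, precisely under the conditions (UV) and (IR).
For $D\ge6$, which includes the critical dimensions of string theory, the null symmetry is necessary up to a conformal factor.

The result concerns a free massive scalar and the Fock spaces defined by the sign of the longitudinal momentum.
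It assumes that $v$ covers the whole real line and that the dependence on $v$ decays rapidly.
Massless fields, higher spins, interactions and foliations with caustics or vertices, such as the light cones of the true Vaidya metric, are not covered.

\end{document}
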